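# Determinants and torsion of self-similar CW-complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Guido and Isola constructed a trace on the geometric operators of a self-similar CW-complex as a limit over the finite pieces $K_n$, and deduced an Euler–Poincaré formula. We extend their limit formula from continuous functions of the Laplacians to functions with a logarithmic singularity at zero. This holds in every degree, with no injectivity or spectral assumption. In particular, the determinants of the $K_n$ converge to the Fuglede–Kadison determinants. We also prove that the homology torsion and the regulators of $K_n$ have growth rates in each degree, and that these rates compute the $L^2$-torsion. The same proof applies to Følner sequences in every countable amenable group.

## 1. Introduction

### 1.1 Setting

We use the definitions of [CGI]. Let $M$ be an infinite regular CW-complex of dimension $p$ in which each cell has boundedly many faces and cofaces. Write $\mathcal E_jK$ for the set of $j$-cells of a subcomplex $K$.

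Two $j$-cells are *adjacent* if they share a $(j-1)$-face or are faces of a common $(j+1)$-cell. The balls of the resulting distance are $B_r(\sigma)$. The *frontier* of $K$ consists of the cells of $K$ adjacent to a cell outside $K$. A subcomplex is *full* if it contains every positive-dimensional cell whose boundary it contains. A *local isomorphism* is an isomorphism between full subcomplexes.

The complex $M$ is *self-similar* if it has an increasing exhaustion by finite full subcomplexes $K_n$, and finite sets $\mathcal G(n,n+1)$ of local isomorphisms with source $K_n$, satisfying two conditions.

* **(S1)** The images $\gamma K_n$, $\gamma\in\mathcal G(n,n+1)$, have union $K_{n+1}$. A cell in two of these images lies in the frontier of both.
* **(S2)** Let $\mathcal G(n,m)$ be the set of words $\gamma_{m-1}\cdots\gamma_n$ with $\gamma_i\in\mathcal G(i,i+1)$, and let $\mathcal G(n)=\bigcup_{m\ge n}\mathcal G(n,m)$, which includes the identity. Let $\mathcal F_n$ be the set of cells $\sigma$ of $K_n$ such that $\gamma\sigma$ is in the frontier of $\gamma K_n$ for some $\gamma\in\mathcal G(n)$. Then $|\mathcal F_n\cap\mathcal E_jK_n|=o(|\mathcal E_jK_n|)$ for every $j$.

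A bounded operator $T$ on $\ell^2(\mathcal E_jM)$ is *geometric of radius $r$* if $T$ and $T^*$ both have the following properties. The chain $T\sigma$ is supported in $B_r(\sigma)$. Moreover, $T\gamma\sigma=\gamma T\sigma$ for every local isomorphism $\gamma$ whose source contains $B_r(\sigma)$ and whose range contains $B_r(\gamma\sigma)$. The operators $\Delta_{j-}=\partial_j^*\partial_j$, $\Delta_{j+}=\partial_{j+1}\partial_{j+1}^*$ and $\Delta_j=\Delta_{j-}+\Delta_{j+}$ are geometric.

Put $v_n=|\mathcal E_pK_n|$. The main theorem of [CGI] (Theorem 4.5, with Lemma 4.6) says that
$$\operatorname{Tr}^{\mathcal G}(T)=\lim_n\frac1{v_n}\sum_{\sigma\in\mathcal E_jK_n}\langle T\sigma,\sigma\rangle$$
exists and is a finite trace on the C\*-algebra generated by the geometric operators. For $T\ge0$, define the measure $\mu_T$ by $\int\varphi\,d\mu_T=\operatorname{Tr}^{\mathcal G}\varphi(T)$ for continuous $\varphi$. The $L^2$-Betti numbers $\beta_j=\mu_{\Delta_j}(\{0\})$ satisfy the Euler–Poincaré formula $\sum(-1)^j\beta_j=\lim\chi(K_n)/v_n$ [CGI, Theorem 5.8].

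The Fuglede–Kadison determinant and the $L^2$-torsion are defined by
$$\log\operatorname{Det}T=\int_{(0,\infty)}\log\lambda\,d\mu_T(\lambda),\qquad \rho^{(2)}(M)=-\frac12\sum_j(-1)^j\,j\log\operatorname{Det}\Delta_j .$$

### 1.2 Previous results

Let $T_n$ be finite truncations of $T$. The question is for which $\varphi$ one has
$$\lim_n\frac1{v_n}\operatorname{Tr}\varphi(T_n)=\int\varphi\,d\mu_T. \tag{1}$$

For continuous $\varphi$, this follows from [CGI]. Elek [E], for a large class of graphs, and Suchla [S], for self-similar complexes, proved uniform convergence of the spectral distribution functions. This extends (1) to bounded functions with jumps. Suchla also introduced $L^2$-torsion in this setting. For $\varphi=\log$, however, uniform convergence gives only the inequality $\limsup\le$. It does not exclude a few extremely small eigenvalues.

The following is known about equality for the logarithm.

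* It holds for the Laplacians $\Delta_0$ of locally convergent connected graphs of bounded degree (Lyons [Ly]).
* It holds for Følner compressions of positive *injective* operators over an amenable group (Li–Thom [LT, Theorem 1.4]; the invertible case is due to Deninger [D]). For an operator with a kernel, the Li–Thom formula reads $0=0$.
* The preprint [DMY] states the convergence of torsion for regular exhaustions of amenable simplicial coverings, deriving it from convergence of the determinants of the Laplacians. I know of no published version and have not checked its argument. I do not use it, and I claim no priority for that special case of Theorem C below.
* The analogous statement for finite quotients, Lück's determinant approximation conjecture, is false even for the Heisenberg group (Kammeyer [K]).

### 1.3 New results

Let $\mathcal L$ be the class of functions $\varphi:[0,\infty)\to\mathbb R$ that are continuous on $(0,\infty)$ and satisfy $\varphi(\lambda)=O(|\log\lambda|)$ as $\lambda\downarrow0$. The value $\varphi(0)$ is arbitrary. Let $L_n$ be the subcomplex generated by $\mathcal F_n$. Write $\det'$ for the product of the nonzero eigenvalues.

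**Theorem A.** *Let $M$ be any self-similar CW-complex, and let $(T,T_n)$ be one of the following.*

* *(a) $T$ is $\Delta_j$ or $\Delta_{j\pm}$, and $T_n$ is the corresponding operator of the finite complex $K_n$.*
* *(b) $T$ is as in (a), and $T_n$ is the corresponding operator of the pair $(K_n,L_n)$.*
* *(c) $T\ge0$ is any geometric operator of radius $r$ with entries in a finite set of algebraic numbers, and $T_n$ is its compression to*
$$\Omega_n=\{\sigma\in\mathcal E_jK_n:\ B_r(\gamma\sigma)\subset\gamma K_n\text{ for all }\gamma\in\mathcal G(n)\}.$$

*Then every $\varphi\in\mathcal L$ is $\mu_T$-integrable and satisfies (1). In particular,*
$$\lim_n\,({\det}'\,T_n)^{1/v_n}=\operatorname{Det}T .$$

Taking $\varphi=1_{\{0\}}$ in (a) recovers the Euler–Poincaré formula. The next theorem is its counterpart for torsion. The regulator $\operatorname{Reg}_j(K)$ is the covolume of the image of $H_j(K;\mathbb Z)$ in the Euclidean space of harmonic $j$-chains.

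**Theorem B.** *The following hold for every self-similar CW-complex and every $j$.*

1. *For each prime power $q$, the number of summands $\mathbb Z/q$ in the primary decomposition of $H_j(K_n;\mathbb Z)$, divided by $v_n$, has a limit $m_j(q)$. Moreover,*
$$\operatorname{tor}_j:=\lim_n\frac{\log|\operatorname{tors}H_j(K_n;\mathbb Z)|}{v_n}\quad\text{exists and equals}\quad\sum_q m_j(q)\log q<\infty .$$
2. *The limit $\operatorname{reg}_j=\lim_n v_n^{-1}\log\operatorname{Reg}_j(K_n)$ exists and is finite.*
3. *$\rho^{(2)}(M)=\sum_j(-1)^j(\operatorname{tor}_j-\operatorname{reg}_j)$.*

*The same statements hold for the pairs $(K_n,L_n)$, with their own limits.*

By part 1, none of the torsion growth comes from prime powers that tend to infinity with $n$.

For the last theorem, let $\Gamma$ be a countable amenable group, and let $\Phi_n$ be finite sets with $|\Phi_ng\,\triangle\,\Phi_n|=o(|\Phi_n|)$ for all $g$. Put $v_n=|\Phi_n|$ and use the von Neumann trace. Group ring matrices act so as to commute with left translations. Write $[h]=\{1,\dots,h\}$.

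**Theorem C.**

1. *Let $T\in M_h(\overline{\mathbb Q}\Gamma)$ be positive, possibly with a kernel. Let $T_n$ be its compression to a set $F_n\subset\Gamma\times[h]$ with $|F_n\triangle(\Phi_n\times[h])|=o(v_n)$. Then (1) holds for all $\varphi\in\mathcal L$.*
2. *Let $M$ be a free $\Gamma$-CW-complex with a finite set $\mathcal D$ of representatives for its cell orbits. Let $K_n$ be finite subcomplexes differing from $\Phi_n\mathcal D$ in $o(v_n)$ cells. Let $L_n$ be the intersection of $K_n$ with the subcomplex generated by the cells outside $K_n$. Then Theorem A(a), (b) and Theorem B hold.*

To my knowledge these results are new, apart from the cases listed in §1.2. Section 6 shows that $\Omega_n$ cannot be replaced by $\mathcal E_jK_n$ in Theorem A(c). It also shows that Theorem C(1) fails for stronger singularities and for transcendental entries, already when $\Gamma=\mathbb Z$.

**Method.** When pieces are glued, a tiny eigenvalue of one piece may disappear into the kernel, so the limit measure does not record it. We show that every such loss is paid for by an increase in the covolume of the *integer kernel* (Proposition 1). The logarithm of this covolume, taken per cell, converges, so the losses tend to zero.

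The use of integrality goes back to Lück [Lü]. Subadditivity of determinants is used in [LT], and Galois conjugates are used for algebraic coefficients in [DLMSY].

## 2. A gluing inequality for integer matrices

### 2.1 Lattices

For a discrete subgroup $\Lambda$ of a Euclidean space, let $\operatorname{vol}\Lambda$ be its covolume in its real span, with $\operatorname{vol}0=1$. We use three standard facts.

* **(L1)** If $\Lambda\subset\mathbb Z^k$, then $\operatorname{vol}\Lambda=|\operatorname{tors}(\mathbb Z^k/\Lambda)|\cdot\operatorname{vol}(\mathbb Z^k\cap\mathbb R\Lambda)$. The last factor is at least $1$, since its square is a positive integer.
* **(L2)** If $\Lambda'=\Lambda\cap\mathbb R\Lambda'$, then the orthogonal projection of $\Lambda$ to $\Lambda'^\perp$ is a lattice of covolume $\operatorname{vol}\Lambda/\operatorname{vol}\Lambda'$.
* **(L3)** For a rational subspace $V\subset\mathbb R^k$, one has $\operatorname{vol}(\mathbb Z^k\cap V)=\operatorname{vol}(\mathbb Z^k\cap V^\perp)$.

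For a finite integer matrix $B$, let $\operatorname{Tor}B$ be the torsion subgroup of its cokernel. For $\eta\ge0$ and integers $\nu\ge1$, put
$$\kappa(B)=\log\operatorname{vol}(\ker_{\mathbb Z}B),\qquad D_\eta(B)=\frac12\sum_s\log(s^2+\eta^2),$$
$$\tau_\nu(B)=\log|\{x\in\operatorname{Tor}B:\nu x=0\}|.$$
Here $s$ runs over the **nonzero** singular values of $B$, with multiplicity. These quantities are additive under direct sums and are unchanged by adding zero rows or columns.

By (L2), the image lattice of $B$ has covolume $e^{D_0(B)-\kappa(B)}$. With (L1) and (L3), this gives the well-known identity (compare [BV, §2])
$$D_0(B)=\kappa(B)+\kappa(B^{\mathsf T})+\log|\operatorname{Tor}B|. \tag{2}$$
All three terms on the right are nonnegative.

### 2.2 Gluing

Let $A$ be a matrix with columns indexed by a countable set $X$. Assume it has bounded entries and at most $b$ nonzero entries in each row and column. Put $a=\max(1,\|A\|)$.

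For finite $S\subset X$, let $N(S)$ be the set of rows having a nonzero entry in a column of $S$. Let $A_S$ be the $N(S)\times S$ submatrix. Thus $A_S$ keeps *all* nonzero entries of the chosen columns. We write $\kappa(S)$ for $\kappa(A_S)$, and similarly for $D_\eta$ and $\tau_\nu$.

The *defect* of a finite family $\mathcal S=(S_i)$ of finite sets with union $G$ is $d(\mathcal S)=d_1+d_2$, where
$$d_1=\sum_i|S_i|-|G|,\qquad d_2=\sum_i|N(S_i)|-|N(G)|.$$

**Proposition 1.** *If $A$ has integer entries, then for all $\eta>0$ and $\nu\ge1$,*
$$D_\eta(G)-\kappa(G)\le\sum_i\big(D_\eta(S_i)-\kappa(S_i)\big)+\tfrac12d(\mathcal S), \tag{3}$$
$$\sum_i\big(\kappa(S_i)+\tau_\nu(S_i)\big)\le\kappa(G)+\tau_\nu(G)+(\tfrac12+\log a)\,d(\mathcal S). \tag{4}$$

It is essential that the error terms do not depend on $\eta$ or $\nu$.

*Proof.* Let $B=\bigoplus_iA_{S_i}$, so $\|B\|\le a$. Let
$$P:\bigoplus_i\mathbb Z^{S_i}\to\mathbb Z^G,\qquad Q:\bigoplus_i\mathbb Z^{N(S_i)}\to\mathbb Z^{N(G)}$$
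be the summation maps. Both are surjective, and $\dim\ker Q=d_2$. Put
$$C=QB=A_GP.$$
The matrices $PP^{\mathsf T}$ and $E=QQ^{\mathsf T}$ are diagonal, and their entries are the covering multiplicities $m\ge1$. Since $m\le e^{m-1}$,
$$PP^{\mathsf T}\ge I,\qquad E\ge I,\qquad\det PP^{\mathsf T}\le e^{d_1},\qquad\det E\le e^{d_2}.$$

*Step 1: comparing $C$ with $A_G$.* These matrices have the same image lattice, hence the same rank and cokernel. Also $CC^{\mathsf T}=A_GPP^{\mathsf T}A_G^{\mathsf T}\ge A_GA_G^{\mathsf T}$.

The number $e^{2(D_0(C)-D_0(A_G))}$ is the determinant of the compression of $PP^{\mathsf T}$ to $(\ker A_G)^\perp$. By interlacing and $PP^{\mathsf T}\ge I$, it is at most $\det PP^{\mathsf T}$. By (2), $\kappa(C)-\kappa(A_G)=D_0(C)-D_0(A_G)$. Therefore
$$D_\eta(G)\le D_\eta(C),\qquad\tau_\nu(G)=\tau_\nu(C),\qquad\kappa(C)\le\kappa(G)+d_1/2. \tag{5}$$

*Step 2: the new kernel.* Put $W=\ker C\cap(\ker B)^\perp$ and $U=(\ker C)^\perp$. Then $(\ker B)^\perp=W\oplus U$ orthogonally. The map $B$ embeds $W$ in $\ker Q$, so $\dim W\le d_2$. Let $\omega$ be the factor by which $B|_W$ multiplies volumes. Then $\omega\le a^{d_2}$.

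By (L2), the projection of $\ker_{\mathbb Z}C$ to $W$ has covolume $e^{\kappa(C)-\kappa(B)}$. Its image under $B$ is the integer lattice $\Lambda=B(\ker_{\mathbb Z}C)$. By (L1),
$$1\le\operatorname{vol}\Lambda=\omega\,e^{\kappa(C)-\kappa(B)}. \tag{6}$$

*Step 3: proof of (4).* The map $\operatorname{coker}B\to\operatorname{coker}C$ induced by $Q$ has kernel
$$\ker_{\mathbb Z}Q/(\ker_{\mathbb Z}Q\cap\operatorname{im}_{\mathbb Z}B)=\ker_{\mathbb Z}Q/\Lambda .$$
By (L1), the torsion subgroup of this kernel has order at most $\operatorname{vol}\Lambda$. Restricting the map to elements killed by $\nu$ and using (6) gives
$$\tau_\nu(B)\le\tau_\nu(C)+d_2\log a+\kappa(C)-\kappa(B).$$
Together with (5), this proves (4).

*Step 4: proof of (3).* The quadratic form $f(x)=|Bx|^2+\eta^2|x|^2$ on $W\oplus U$ has determinant $e^{2D_\eta(B)}$. By the Schur complement formula,
$$\det f=\det(f|_W)\det f',\qquad\text{where }f'(u)=\min_{w\in W}f(u+w)\text{ for }u\in U.$$
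Clearly $\det(f|_W)\ge\omega^2$.

Since $Q^{\mathsf T}E^{-1}Q$ is an orthogonal projection, $|Bx|^2\ge\langle E^{-1}Cx,Cx\rangle$. As $C$ vanishes on $W$, it follows that
$$f'(u)\ge\langle E^{-1}Cu,Cu\rangle+\eta^2|u|^2.$$
Let $k=\dim U$. Using $\det(I+YZ)=\det(I+ZY)$ and then $E\ge I$, we obtain
$$\det f'\ge\eta^{2k}\,\frac{\det(E+\eta^{-2}CC^{\mathsf T})}{\det E}\ge\eta^{2k}\,\frac{\det(I+\eta^{-2}CC^{\mathsf T})}{\det E}\ge e^{2D_\eta(C)-d_2}.$$
Thus $D_\eta(B)\ge\log\omega+D_\eta(C)-d_2/2$. By (6), $\log\omega\ge\kappa(B)-\kappa(C)$. Hence
$$D_\eta(C)-\kappa(C)\le D_\eta(B)-\kappa(B)+d_2/2.$$
Together with (5), this proves (3). ∎

## 3. Tiling sequences

Call $S'$ a *copy* of $S$ if $A_{S'}$ is obtained from $A_S$ by permuting rows and columns and changing their signs.

**Definition.** A sequence of nonempty finite sets $F_n\subset X$ is *tiling* for $A$ if the following holds. For every infinite $I\subset\mathbb N$ and every $\varepsilon>0$, there is a finite $J\subset I$ such that each $F_m$ with $m$ large contains a family $\mathcal S$ of copies of sets $F_n$, $n\in J$, with
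$$\Big|F_m\setminus\bigcup\mathcal S\Big|+d(\mathcal S)\le\varepsilon|F_m|.$$

Call a function $f$ on finite subsets of $X$ *almost subadditive with constant $c$* if it takes equal values on copies and
$$|f(S)|\le c|S|,\qquad f\Big(\bigcup\mathcal S\Big)\le\sum_if(S_i)+c\,d(\mathcal S).$$

**Lemma 2.** *Let $(F_n)$ be tiling. Let $f_1\ge f_2\ge\cdots$ be almost subadditive with a common constant $c$, and let $f=\lim f_k$. Then the limits $\bar f_k=\lim_nf_k(F_n)/|F_n|$ and $\bar f=\lim_nf(F_n)/|F_n|$ exist, and $\bar f_k\to\bar f$.*

*Proof.* Let $\alpha=\liminf f(F_n)/|F_n|$ and $0<\varepsilon<1$. Apply the definition to the infinite set $I=\{n:f(F_n)<(\alpha+\varepsilon)|F_n|\}$. Since the resulting $J$ is finite, some $k$ satisfies $f_k(F_n)<(\alpha+\varepsilon)|F_n|$ for all $n\in J$.

For large $m$, complete the family $\mathcal S=(S_i)$ to a cover of $F_m$ by adding singletons. There are at most $\varepsilon|F_m|$ of them, and each raises the defect by at most $b$. Hence
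$$f_k(F_m)\le(\alpha+\varepsilon)\sum_i|S_i|+c(2+b)\varepsilon|F_m|.$$
Also $\sum|S_i|$ differs from $|F_m|$ by at most $\varepsilon|F_m|$. Letting $\varepsilon\to0$ gives
$$\limsup_m\frac{f(F_m)}{|F_m|}\le\inf_k\limsup_m\frac{f_k(F_m)}{|F_m|}\le\alpha .$$
So $\bar f$ exists and equals the middle term. The same argument for a constant sequence shows that each $\bar f_k$ exists. ∎

**Theorem 3.** *Let $(F_n)$ be tiling for $A$.*

1. *If the entries of $A$ lie in a finite set of algebraic numbers, then*
$$\lim_{\eta\to0}\limsup_n\frac1{|F_n|}\sum_s\log\Big(1+\frac{\eta^2}{s^2}\Big)=0, \tag{7}$$
*where $s$ runs over the nonzero singular values of $A_{F_n}$.*
2. *Suppose $A$ has integer entries. Then $\kappa(A_{F_n})/|F_n|$ and $\kappa(A_{F_n}^{\mathsf T})/|F_n|$ converge. If $u_n(q)$ is the number of primary summands $\mathbb Z/q$ of $\operatorname{Tor}A_{F_n}$, then $u_n(q)/|F_n|$ has a limit $u(q)$, and*
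$$\frac{\log|\operatorname{Tor}A_{F_n}|}{|F_n|}\longrightarrow\sum_qu(q)\log q<\infty.$$

*Proof.* First let $A$ have integer entries. For $0\le\eta\le1$, identity (2) gives
$$0\le\kappa(S)\le\kappa(S)+\tau_\nu(S)\le D_0(S)\le D_\eta(S)\le|S|\log(2a).$$
By Proposition 1, the functions $D_\eta-\kappa$ for $0<\eta\le1$ and the functions $-\kappa-\tau_\nu$ are therefore almost subadditive with a common constant.

Apply Lemma 2 to $f_k=D_{1/k}-\kappa$, whose limit is $f=D_0-\kappa$. The sum in (7) at $\eta=1/k$ equals $2(f_k-f)(F_n)$, and it is monotone in $\eta$. This proves (7) for integer $A$. It also shows that $(D_0-\kappa)(F_n)/|F_n|$ converges.

Next apply Lemma 2 to each constant sequence $-\kappa-\tau_\nu$, noting that $\tau_1=0$. This shows that $\kappa(F_n)/|F_n|$ converges and that $\tau_\nu(F_n)/|F_n|$ has a limit $\bar\tau_\nu$. Applying the lemma to $f_k=-\kappa-\tau_{k!}$ gives
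$$\lim_n\frac{\log|\operatorname{Tor}A_{F_n}|}{|F_n|}=\lim_k\bar\tau_{k!}. \tag{8}$$
Convergence of $\kappa(A_{F_n}^{\mathsf T})/|F_n|$ now follows from (2).

We have $\tau_\nu(F_n)=\sum_qu_n(q)\log\gcd(q,\nu)$. For a prime $\ell$, this yields
$$u_n(\ell^k)\log\ell=(2\tau_{\ell^k}-\tau_{\ell^{k-1}}-\tau_{\ell^{k+1}})(F_n),$$
so each $u(q)$ exists. The tails are uniformly small, because
$$\sum_{q>t}u_n(q)\le|F_n|\log(2a)/\log t.$$
Hence $\bar\tau_\nu=\sum_qu(q)\log\gcd(q,\nu)$. Equation (8) and monotone convergence finish part 2.

Finally, let $A$ have algebraic entries. After scaling, they lie in the ring of integers $\mathcal O$ of a number field of degree $e$. Fix a $\mathbb Z$-basis of $\mathcal O$ and replace each entry by its $e\times e$ multiplication matrix. This gives an integer matrix $\tilde A$ for which $(F_n\times[e])$ is tiling.

A single $\Theta\in GL_e(\mathbb C)$ diagonalises all the multiplication matrices. Thus $\tilde A_{F_n\times[e]}$ is obtained from $\bigoplus_\iota\iota(A_{F_n})$ by multiplying on the two sides by $I\otimes\Theta^{\pm1}$. Here $\iota$ runs over the complex embeddings of the field. These two matrices have equal rank, and their ordered singular values agree up to the factor $\theta=\|\Theta\|\|\Theta^{-1}\|$. One of the summands is $A_{F_n}$. So the sum in (7) for $A$ at $\eta$ is at most the sum for $\tilde A$ at $\theta\eta$. This proves part 1. ∎

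**Lemma 4.** *Let $\mu_n\to\mu$ weakly, where these are finite measures on a fixed interval $[0,c]$. Suppose*
$$\lim_{\eta\to0}\limsup_n\int_{(0,c]}\log(1+\eta/\lambda)\,d\mu_n(\lambda)=0. \tag{9}$$
*Then every $\varphi\in\mathcal L$ is $\mu$-integrable, and $\int\varphi\,d\mu_n\to\int\varphi\,d\mu$.*

*Proof.* Subtracting a constant, assume $\varphi(0)=0$. For $0<\lambda\le\eta^2<1$ we have $|\log\lambda|\le2\log(1+\eta/\lambda)$. So (9) gives
$$\lim_{\delta\to0}\limsup_n\int_{(0,\delta)}|\varphi|\,d\mu_n=0.$$
The function $|\varphi|1_{(0,\delta)}$ is lower semicontinuous, so its $\mu$-integral is at most the lower limit of its $\mu_n$-integrals. Now multiply $\varphi$ by a continuous cutoff with values in $[0,1]$ that vanishes near $0$ and equals $1$ on $[\delta,c]$. Apply weak convergence to the product, and let $\delta\to0$. ∎

## 4. Proofs of Theorems A and B

Each ratio $|\mathcal E_jK_n|/v_n$ has a finite limit [CGI, Lemma 4.6]. The limit is positive, since every $p$-cell has a $j$-face and cells have boundedly many cofaces. By (S2), $\mathcal F_n$ and $L_n$ have $o(v_n)$ cells. A full subcomplex of a full subcomplex is full, so every $\gamma\in\mathcal G(n)$ is a local isomorphism.

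**Lemma 5.** *Let $\gamma\in\mathcal G(n,m)$ and $\sigma\in\mathcal E_jK_n$. Each of the following implies $\sigma\in\mathcal F_n$:*

* *(i) $\gamma\sigma$ is a face of a $(j+1)$-cell outside $\gamma K_n$;*
* *(ii) $\gamma\sigma\in\gamma'K_n$ for a different word $\gamma'\in\mathcal G(n,m)$;*
* *(iii) $\gamma\sigma\in\mathcal F_m$.*

*Proof.* (i) By fullness, that $(j+1)$-cell has a $j$-face outside $\gamma K_n$. This face is adjacent to $\gamma\sigma$.

(ii) Write $\gamma=\alpha\gamma_l\beta$ and $\gamma'=\alpha\gamma_l'\beta'$ with $\gamma_l\ne\gamma_l'$ in $\mathcal G(l,l+1)$. Since $\alpha$ is injective, $\gamma_l\beta\sigma\in\gamma_lK_l\cap\gamma_l'K_l$. By (S1), this cell is in the frontier of $\gamma_lK_l$. It is therefore in the frontier of the smaller complex $\gamma_l\beta K_n$.

(iii) For some $\alpha\in\mathcal G(m)$, the cell $\alpha\gamma\sigma$ is adjacent to a cell outside $\alpha K_m\supset\alpha\gamma K_n$. ∎

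**Lemma 6.** *In each of the following cases, $|\mathcal E_jK_n\setminus F_n|=o(v_n)$, and $(F_n)$ is tiling for $A$ after finitely many terms are dropped:*

* *(a) $A=\partial_j$ and $F_n=\mathcal E_jK_n$;*
* *(b) $A=\partial_{j+1}^*$ and $F_n=\mathcal E_jK_n\setminus\mathcal E_jL_n$;*
* *(c) $A$ is geometric of radius $r$ and $F_n=\Omega_n$.*

*Proof.* We verify three properties, for all $m\ge n$ and $\gamma\in\mathcal G(n,m)$:

* (P1) $|\mathcal E_jK_n\setminus F_n|=o(v_n)$;
* (P2) $N(F_n)\subset K_n$, and $A\gamma\sigma=\gamma A\sigma$ for $\sigma\in F_n$;
* (P3) $\gamma F_n\subset F_m$.

In case (a), all three are immediate.

In case (b), (P1) was noted above. Property (P2) follows from Lemma 5(i), applied to $\gamma$ and to the identity. For (P3), suppose $\gamma\sigma\in L_m$. There is a chain of faces, with dimensions increasing by one, from $\gamma\sigma$ to a cell of $\mathcal F_m$. The last cell of this chain that lies in $\gamma K_n$ belongs to $\gamma\mathcal F_n$, by Lemma 5(i) or (iii). Hence $\sigma\in L_n$.

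In case (c), (P2) follows from the definition of a geometric operator. Property (P3) holds because $\alpha\gamma\in\mathcal G(n)$ for all $\alpha\in\mathcal G(m)$. For (P1), let $\sigma\in\mathcal E_jK_n\setminus\Omega_n$. For some $\gamma$, a path of length at most $r$ from $\gamma\sigma$ leaves $\gamma K_n$. It meets $\gamma\mathcal F_n$ before leaving; stop it when it first does so. By Lemma 5(i), each step of the stopped path uses a common face or coface inside $\gamma K_n$. So the path pulls back under $\gamma$, and $\sigma$ is within distance $r$ of $\mathcal F_n$. There are only $o(v_n)$ such cells.

Now fix $n\le m$, put $g=|\mathcal G(n,m)|$, and let $\mathcal S=(\gamma F_n)_{\gamma\in\mathcal G(n,m)}$. By (P2) and (P3), these sets are copies of $F_n$ inside $F_m$, and $N(\gamma F_n)\subset\gamma K_n$. The complexes $\gamma K_n$ cover $K_m$. By Lemma 5(ii), each meets the others only in $\gamma\mathcal F_n$. Hence
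$$d(\mathcal S)\le2g|\mathcal F_n|,\qquad\Big|F_m\setminus\bigcup\mathcal S\Big|\le g\,|\mathcal E_jK_n\setminus F_n|,\qquad|F_m|\ge g\,(|F_n|-|\mathcal F_n|).$$
The tiling condition therefore holds with $J=\{n\}$, for any sufficiently large $n\in I$. ∎

**Proof of Theorem A.** Let $\mu_n$ be the eigenvalue counting measure of $T_n$, divided by $v_n$. The norms $\|T_n\|$ are uniformly bounded. We check the hypotheses of Lemma 4.

In each case, $T_n\sigma=T\sigma$ for all but $o(v_n)$ cells $\sigma\in\mathcal E_jK_n$. Balls of a fixed radius have bounded size, and the frontier of $K_n$ has $o(v_n)$ cells. So for each fixed $k$, we also have $T_n^k\sigma=T^k\sigma$ for all but $o(v_n)$ cells. By the trace theorem of [CGI], the moments of $\mu_n$ converge to those of $\mu_T$. Thus $\mu_n\to\mu_T$ weakly.

It remains to prove (9). In case (a), the nonzero eigenvalues of $\Delta_{j-}(K_n)$ and $\Delta_{j+}(K_n)$ are the squares of the nonzero singular values of $\partial_j|_{K_n}$ and $\partial_{j+1}|_{K_n}$ respectively. The nonzero eigenvalues of $\Delta_j(K_n)$ form the union of these two lists. So (9) follows from Lemma 6(a) and Theorem 3(1).

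In case (b), no coface of a cell of $K_n\setminus L_n$ lies in $L_n$. The matrices $A_{F_n}$ of Lemma 6(b) are therefore the coboundary matrices of $(K_n,L_n)$, up to zero rows. The same argument applies.

In case (c), take $A=T$ and $F_n=\Omega_n$. Positivity gives $|Tx|^2\le a\langle Tx,x\rangle$. Thus $T_n$ and $A_{F_n}$ have the same kernel, and $A_{F_n}^*A_{F_n}\le aT_n$. The ordered nonzero eigenvalues of $T_n$ therefore satisfy $\lambda_i\ge s_i^2/a$. Now (9) follows from (7). ∎

**Proof of Theorem B.** Let $\partial_j^n$ denote the boundary matrices of $K_n$, or of $(K_n,L_n)$. By Lemma 6, Theorem 3(2) applies to $\partial_j^n$ in the first case and to its transpose in the second. Its conclusions are invariant under transposition, since $\operatorname{Tor}B\cong\operatorname{Tor}B^{\mathsf T}$ by the Smith normal form. We may normalise by $v_n$, because $|F_n|/v_n$ converges.

The cycles form a direct summand of the chains, so $\operatorname{tors}H_j\cong\operatorname{Tor}\partial_{j+1}^n$. This proves part 1. By (L2) and (L3),
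$$\log\operatorname{Reg}_j=\kappa(\partial_j^n)-\kappa\big((\partial_{j+1}^n)^{\mathsf T}\big),$$
which proves part 2.

The finite Laplacians $\Delta_j^n$ satisfy $\log\det'\Delta_j^n=2D_0(\partial_j^n)+2D_0(\partial_{j+1}^n)$. Hence (2) gives
$$-\frac12\sum_j(-1)^jj\log{\det}'\Delta_j^n=\sum_j(-1)^{j+1}D_0(\partial_j^n)=\sum_j(-1)^j\big(\log|\operatorname{tors}H_j|-\log\operatorname{Reg}_j\big).$$
Divide by $v_n$ and apply Theorem A to obtain part 3. ∎

## 5. Proof of Theorem C

We use the quasi-tiling lemma of Ornstein and Weiss [OW]. We recall its proof, since our sets need not be nested.

**Lemma 7.** *Let $(\Psi_n)$ be a Følner sequence and let $0<\varepsilon\le\frac12$. There are finitely many of its terms with the following property. Every sufficiently right-invariant finite set $\Phi$ contains left translates $W_i$ of these terms such that*
$$\Big|\Phi\setminus\bigcup W_i\Big|\le\varepsilon|\Phi|,\qquad(1-\varepsilon)\sum|W_i|\le\Big|\bigcup W_i\Big|.$$

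*Proof.* Translate the $\Psi_n$ so that they contain $1$. Put $\delta=\varepsilon/6$ and choose $k$ with $(1-\varepsilon/2)^k\le\varepsilon$. Choose terms $\Psi^1,\dots,\Psi^k$ with $|\Psi^j(\Psi^i)^{-1}\setminus\Psi^j|\le\delta|\Psi^j|$ for $i<j$. Assume that, for each $i$, at most $\delta|\Phi|$ elements $g\in\Phi$ have $g\Psi^i\not\subset\Phi$.

Use the shapes $\Psi=\Psi^k,\dots,\Psi^1$ in successive rounds. Let $R$ be the uncovered set at the start of a round, and stop if $|R|\le\varepsilon|\Phi|$. Otherwise, keep adding translates $g\Psi\subset R$ with at most $\varepsilon|\Psi|$ points already covered, as long as this is possible. This rule guarantees the second inequality, and hence $\sum|W_i|\le2|\Phi|$.

If $g\in R$ and $g\Psi\not\subset R$, then either $g\Psi\not\subset\Phi$, or $g\in W\Psi^{-1}\setminus W$ for a tile $W$ from an earlier round. There are at most $3\delta|\Phi|\le|R|/2$ such $g$. For every other $g\in R$, more than $\varepsilon|\Psi|$ points of $g\Psi$ are covered during the round. By double counting, the round covers at least $\varepsilon|R|/2$ points. The first inequality follows after at most $k$ rounds. ∎

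Let $A:\ell^2(\Gamma)^h\to\ell^2(\Gamma)^{h'}$ be a group ring matrix, and let $F_n$ be as in Theorem C(1). We show that $(F_n)$ is tiling.

Choose a finite set $Z\ni1$ with $N(\{g\}\times[h])\subset gZ\times[h']$. Put
$$\Psi_n=\operatorname{pr}_\Gamma(F_n)\,Z,\qquad\Phi_n^-=\{g:\{g\}\times[h]\subset F_n\}.$$
Both sets differ from $\Phi_n$ in $o(v_n)$ elements, so both sequences are Følner. Given $I$ and $\varepsilon\le\frac12$, discard finitely many $n\in I$ so that $|F_n|\ge(1-\varepsilon)h|\Psi_n|$.

For large $m$, Lemma 7 applied to $(\Psi_n)_{n\in I}$ gives tiles $W_i=g_i\Psi_{n_i}$ in $\Phi_m^-$. The copies $S_i=g_iF_{n_i}$ satisfy $S_i\subset W_i\times[h]\subset F_m$ and $N(S_i)\subset W_i\times[h']$. Hence
$$d(\mathcal S)\le2(h+h')\varepsilon|\Phi_m^-|,\qquad\sum|S_i|\ge(1-\varepsilon)^2h|\Phi_m^-|.$$
Since $|F_m|\sim h|\Phi_m^-|$ and $\varepsilon$ is arbitrary, $(F_n)$ is tiling.

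Part 1 now follows exactly as Theorem A(c) did. The moments converge to those of the von Neumann trace by the Følner property.

For part 2, there is a finite $Z'\subset\Gamma$ such that a cell of $g\mathcal D$ can lie in $L_n$ only if $gZ'\mathcal D\not\subset K_n$. So $L_n$ has $o(v_n)$ cells. The coboundary of a cell of $K_n\setminus L_n$ is supported in $K_n\setminus L_n$, because the complement of this set is a subcomplex of $M$. Thus the boundary matrices of $K_n$ and the coboundary matrices of $(K_n,L_n)$ have the form $A_{F_n}$ just considered, up to zero rows. The proofs of Theorems A and B apply unchanged. ∎

## 6. Sharpness

**Trimming is necessary in Theorem A(c).** Let $M$ be the half-line with vertices $e_0,e_1,\dots$, and let $K_n=[0,2^n]$. Let $\mathcal G(n,n+1)$ consist of the identity and the shift by $2^n$.

The operator $T=2\Delta_0+2\deg-3$ is geometric and has integer entries. It equals $A^*A$, where $Ae_0=e_0$ and $Ae_i=e_i-2e_{i-1}$ for $i\ge1$. Since $A$ is upper unitriangular, the compression of $T$ to $\mathcal E_0K_n$ has determinant $1$ for every $n$. But
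$$\log\operatorname{Det}T=\frac1{2\pi}\int_0^{2\pi}\log(5-4\cos t)\,dt=\log4 .$$
In particular, integrality and uniform convergence of the spectral distribution functions do not by themselves imply convergence of determinants.

**The logarithm is the strongest singularity allowed in Theorem C(1).** Let $\varphi\ge0$ be continuous on $(0,\infty)$, with $\varphi(0)=0$ and $\varphi(\lambda)/|\log\lambda|\to\infty$ as $\lambda\downarrow0$. Over $\Gamma=\mathbb Z$, let $A$ have columns $x_i=e_i$ and $y_i=e_i-2e_{i+1}$, and put $T=A^*A$. Since $AA^*\ge I$, the measure $\mu_T$ has no mass in $(0,1)$. So $\int\varphi\,d\mu_T<\infty$.

The columns $y_0,\dots,y_{n-1},x_n$ are independent, and
$$e_0=\sum_{0\le i<n}2^iy_i+2^nx_n.$$
Their least singular value $s_n$ therefore lies in $(0,2^{-n}]$, and $\varphi(s_n^2)/n\to\infty$. Choose integers $v_n$ with $n=o(v_n)$ and $v_n=o(\varphi(s_n^2))$. Let $F_n$ consist of these columns together with all columns indexed by $\Phi_n=[-v_n-1,-2]$. The two parts use disjoint rows, so $s_n^2$ is an eigenvalue of $T_n$. Hence $v_n^{-1}\operatorname{Tr}\varphi(T_n)\to\infty$.

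**Algebraicity is necessary in Theorem C(1).** Choose $\zeta$ on the unit circle with $0<|\zeta^n-1|\le e^{-n^3}$ for infinitely many $n$. Over $\Gamma=\mathbb Z$, let $A$ have columns
$$x_i=e_{i+1}-e_i,\qquad y_i=e_{i+2}-e_i,\qquad z_i=e_{i+2}-\zeta e_i.$$
The Fourier symbol of $AA^*$ has no zero, so $T=A^*A$ has $\operatorname{Det}T>0$.

Let $F_n$ consist of all columns indexed by $\Phi_n=[-n^2,-3]$, together with
$$x_0,\ x_{2n},\qquad y_1,y_3,\dots,y_{2n-1},\qquad z_0,z_2,\dots,z_{2n-2}.$$
The additional columns form a separate square block whose determinant has modulus $|\zeta^n-1|$. Hence $\liminf_n(\det'T_n)^{1/v_n}=0$.
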